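# The global John–Nirenberg inequality characterizes John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurri-Syrjänen, Marola and Vähäkangas proved that the John–Nirenberg space $JN_p(G)$ embeds into weak $L^p(G)$ when $G\subset\mathbb R^n$ is a John domain. They proved the converse for bounded domains with the separation property and $p\ge n/(n-1)$. We determine all proper open sets on which the embedding holds, for every $1<p<\infty$ and in every doubling length space. Those of finite measure are exactly the John domains. Those of infinite measure are exactly the sets that are John at infinity and cannot be split along a collar of finite measure. The proof rests on a characterization of John domains by the volume growth of quasihyperbolic balls. It also removes the separation hypothesis from theorems of Jiang, Kauranen and Koskela on the improved Poincaré inequality and the divergence equation.

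## 1. Introduction

### Setting

Let $(X,d)$ be a length space with a Borel regular measure $\mu$ such that
$$0<\mu(B(x,2r))\le D\,\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).$$
Balls are open and have a specified centre and radius. The main example is $\mathbb R^n$ with Lebesgue measure and the maximum norm, whose balls are cubes. Throughout, $G$ is open, $\emptyset\ne G\ne X$, and $\delta(x)=\operatorname{dist}(x,X\setminus G)$.

Write $f_B$ for the mean of $f$ on $B$. Put $\operatorname{osc}(f,B)=\mu(B)^{-1}\int_B|f-f_B|\,d\mu$, with the value $\infty$ if $f\notin L^1(B)$. For $1<p<\infty$ and $\lambda,N\ge1$ define
$$K_{p,\lambda,N}(f;G)=\sup_{\mathcal B}\Big(\sum_{B\in\mathcal B}\mu(B)\operatorname{osc}(f,B)^p\Big)^{1/p}.$$
The supremum is over finite families of balls with $\lambda B\subset G$ and $\sum_{B\in\mathcal B}\chi_B\le N$. Thus $K_{p,1,1}$ is the $JN_p$ seminorm, and $\lambda>1$ gives its local versions. The BMO seminorm is $\|f\|_*=\sup_{B\subset G}\operatorname{osc}(f,B)$. We study the inequality
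$$\inf_{c\in\mathbb R}\|f-c\|_{L^{p,\infty}(G)}\le A\,K_{p,\lambda,N}(f;G)\qquad\text{for all }f\in L^1_{\rm loc}(G),\tag{W}$$
where $\|u\|_{L^{p,\infty}(G)}=\|u\|_{p,\infty}=\sup_{\sigma>0}\sigma\,\mu(\{x\in G:|u(x)|>\sigma\})^{1/p}$.

Let $\beta\ge1$. A *$\beta$-John curve* is a curve $\gamma$ in $G$, parametrized by arc length on $[0,\ell]$ or $[0,\infty)$, with $\delta(\gamma(t))\ge t/\beta$ for all $t$. In the second case we call it a *John ray*. The set $G$ is a *$\beta$-John domain* if there is $x_0\in G$ such that every point of $G$ starts a $\beta$-John curve ending at $x_0$. Such a set is bounded and connected. We call $G$ *$\beta$-John at infinity* if every point of $G$ starts a $\beta$-John ray.

### Previous results

John and Nirenberg [JN] proved (W) on cubes. Hurri-Syrjänen, Marola and Vähäkangas [HMV, §4] proved it on Euclidean John domains. Marola and Saari [MS] extended it to Boman sets in doubling metric spaces, and Myyryläinen [My, Theorem 5.3] obtained a version with medians.

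To my knowledge, the best converse is that of [HMV, §5]. If $G\subset\mathbb R^n$ is a bounded domain and $p\ge n/(n-1)$, then (W) implies a Sobolev–Poincaré inequality. If $G$ also has the *separation property*, the theorem of Buckley and Koskela [BK] then shows that $G$ is John. This route cannot dispense with separation, because some non-John domains support all the Sobolev–Poincaré inequalities (Example 8).

Separation is also assumed in the later converse theorems for weighted Poincaré inequalities and the divergence equation [JKK], Korn's inequality [JK], fractional inequalities [DIV, HLLW], and trace inequalities [SWZ].

### New results

For measurable $E\subset G$, define its *collar* to be the open set
$$\operatorname{Col}(E)=\{x\in G:\ B(x,\delta(x)/2)\text{ meets both }E\text{ and }G\setminus E\}.$$
We say that $E$ *splits* $G$ if $\mu(E)=\mu(G\setminus E)=\infty$ and $\mu(\operatorname{Col}(E))<\infty$.

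**Theorem 1.** *Fix $1<p<\infty$ and $\lambda,N\ge1$.*

**(A)** *If $\mu(G)<\infty$, then* (W) *holds if and only if $G$ is a John domain. Moreover, if $G$ is connected and not John, there is $f\notin L^{p,\infty}(G)$ with $K_{p,\lambda,N}(f;G)<\infty$.*

**(B)** *If $\mu(G)=\infty$, then* (W) *holds if and only if $G$ is John at infinity and no set splits $G$.*

*In both equivalences, $A$ and $\beta$ are bounded in terms of each other and $D,p,\lambda,N$.*

In particular, the validity of (W) does not depend on $p$. Sufficiency in (A) is the known result. Necessity in (A) removes the separation property, the boundedness assumption and the restriction on $p$ from [HMV]. This and part (B) are new already in $\mathbb R^n$.

The main step is the next theorem. Let $k(x,y)=\inf_\gamma\int_\gamma ds/\delta$ be the quasihyperbolic distance. The infimum is over rectifiable curves joining $x$ to $y$ in $G$, and $\inf\emptyset=\infty$. Put
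$$U(x,r)=\{y\in G:k(x,y)<r\},\qquad V_x(r)=\mu(U(x,r)).$$
Let $\mathcal T$ be the class of bounded measurable $g\ge0$ on $G$ for which $\mu(\{g>0\})$ is finite and at most $\mu(G)/2$.

**Theorem 2.** *Fix $p,\lambda,N$ as above. The following are quantitatively equivalent.*

- **(a)** *$G$ is a John domain or is John at infinity.*
- **(b)** *There is $A_1$ with $\|g\|_{p,\infty}\le A_1K_{p,\lambda,N}(g;G)$ for all $g\in\mathcal T$.*
- **(c)** *There is $A_2$ with $\int_G g\,d\mu\le A_2\|g\|_*\,\mu(\{g>0\})$ for all $g\in\mathcal T$.*
- **(d)** *There is $a\ge1$ with $\int_0^rV_x(t)\,dt\le aV_x(r)$ whenever $x\in G$, $r>0$ and $V_x(r)\le\mu(G)/2$.*

*Condition* (d) *gives* (a) *with $\beta\le\exp(C(D)\,a\log(2a))$.*

Condition (c) is a form of the weak-$L^\infty$ estimate for BMO of Bennett, DeVore and Sharpley [BDS], and serves as the endpoint $p=\infty$ of (W).

**Corollary 3.** *Let $G\subset\mathbb R^n$, $n\ge2$, be any bounded domain.*

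1. *Let $1\le q<\infty$. Then $G$ is John if and only if*
$$\|u-u_G\|_{q}\le C\|\delta\,\nabla u\|_{q}\qquad\text{for all }u\in C^\infty(G)\cap L^1(G).\tag{P}$$
2. *Let $n<q<\infty$. Then $G$ is John if and only if every $f\in L^q(G)$ of mean zero equals $\operatorname{div}\mathbf v$ for some $\mathbf v\in W_0^{1,q}(G)^n$ with $\|\mathbf v\|_{W^{1,q}}\le C\|f\|_q$. The same holds for $1<q\le n$ if $G$ supports the Hardy inequality $\|v/\delta\|_q\le C\|\nabla v\|_q$ on $W^{1,q}_0(G)$.*

These equivalences were proved in [JKK] under the separation property.

## 2. Preliminaries

Put $s=\log_2D$ and $p'=p/(p-1)$. Doubling gives
$$\mu(B(x,tr))\le Dt^s\mu(B(x,r))\qquad(t\ge1).\tag{1}$$
Hence a ball of radius $R$ contains at most $C(D,R/r)$ disjoint balls of radius at least $r$.

If $\gamma$ is a $\beta$-John ray, then
$$\mu\big(B(\gamma(t),t/\beta)\big)\to\infty\quad\text{as }t\to\infty,\qquad\text{and so }\mu(G)=\infty.\tag{2}$$
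Indeed, $X$ is then unbounded. Fix $o\in X$. If $d(o,y)=R\ge1$, then
$$\mu(B(o,1))\le D^2\mu(B(y,R/2))\le D^2\mu(X\setminus B(o,R/2)).$$
Letting $R\to\infty$ shows that $\mu(X)=\infty$. Now (2) follows from (1) and the inclusion $B(\gamma(0),t)\subset B(\gamma(t),2t)$.

Integrating the distribution function gives Kolmogorov's inequality
$$\int_E|u|\,d\mu\le p'\mu(E)^{1/p'}\|u\|_{L^{p,\infty}(E)}.\tag{3}$$

We use the local John–Nirenberg lemma: for every ball $B$ and every $f\in L^1(2B)$,
$$\|f-f_B\|_{L^{p,\infty}(B)}\le C(D,p)\,K_{p,1,1}(f;2B).\tag{4}$$
For cubes this is [JN, Lemma 3]. In doubling spaces it follows from [My, Theorem 4.4 and Proposition 3.4]. The median used there can be replaced by $f_B$ by (3).

We also need two standard facts about $k$. Suppose $y\in B(z,\rho)\subset G$. Along a curve from $z$ to $y$ of length less than $\rho$, we have $\delta(\gamma(t))\ge\rho-t$. Letting the length tend to $d(z,y)$ gives
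$$k(z,y)\le\log\frac{\rho}{\rho-d(z,y)}.\tag{5}$$
In particular, $U(x,r)$ is open and $U(x,1)\supset B(x,\delta(x)/2)$.

Next let $\gamma$ have length $\ell$ and quasihyperbolic length at most $L$, and let $w=\gamma(t_0)$. Since $\delta(\gamma(t))\le\delta(w)+|t-t_0|$, we have $L\ge\log(1+\ell/\delta(w))$. Therefore
$$\ell\le e^L\delta(w)\quad\text{and}\quad\delta(w')\le e^L\delta(w)\qquad\text{for all }w,w'\text{ on }\gamma.\tag{6}$$
In particular, $V_x(r)<\infty$.

Our test functions are
$$g_{x,r}=(r-k(x,\cdot))_+.$$
They satisfy $|g_{x,r}(y)-g_{x,r}(z)|\le k(y,z)$ and
$$\{g_{x,r}>0\}=U(x,r),\qquad\int_Gg_{x,r}\,d\mu=\int_0^rV_x(t)\,dt.\tag{7}$$
The use of quasihyperbolic distance as a BMO test function is classical [Jo, SS]. We include a proof of the bound we need, using the annular decay argument of [Bu].

**Lemma 4.** *We have $\|g_{x,r}\|_*\le C_0:=2(1+D^2)\log3$.*

*Proof.* Let $B=B(z,\rho)\subset G$ and $S_t=\{y:\rho-t\le d(z,y)<\rho\}$. Fix $0<t\le\rho/3$, and let $Y$ be a maximal $2t$-separated subset of the sphere $\{d(z,\cdot)=\rho-2t\}$. The balls $B(w,t)$, $w\in Y$, are disjoint and lie in $S_{3t}\setminus S_t$.

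Each $y\in S_t$ is joined to $z$ by a curve of length less than $\rho$, so it is at distance less than $2t$ from that sphere. Thus the balls $B(w,4t)$ cover $S_t$, and
$$\mu(S_t)\le D^2\big(\mu(S_{3t})-\mu(S_t)\big).$$
With $\theta=D^2/(1+D^2)$, this gives $\mu(S_{3^{-m}\rho})\le\theta^m\mu(B)$ for all $m\ge0$. By (5),
$$\operatorname{osc}(g_{x,r},B)\le\frac2{\mu(B)}\int_B\log\frac{\rho}{\rho-d(z,y)}\,d\mu(y)\le2\log3\sum_{m\ge0}\theta^m=C_0.\qquad\square$$

## 3. From the inequality to John curves

We prove (b) ⇒ (c) ⇒ (d) ⇒ (a) in Theorem 2.

**(b) ⇒ (c).** Let $g\in\mathcal T$ and $v=\mu(\{g>0\})$. Since $\mu(B)\operatorname{osc}(g,B)\le2\int_Bg\,d\mu$,
$$K_{p,\lambda,N}(g;G)^p\le2N\|g\|_*^{p-1}\|g\|_1.$$
By (3) and (b),
$$\|g\|_1\le p'A_1(2N)^{1/p}\,\|g\|_1^{1/p}\,(v\|g\|_*)^{1/p'}.$$
As $\|g\|_1<\infty$, condition (c) follows with $A_2=(p'A_1(2N)^{1/p})^{p'}$.

**(c) ⇒ (d).** If $V_x(r)\le\mu(G)/2$, then $g_{x,r}\in\mathcal T$. By (7) and Lemma 4, condition (d) holds with $a=\max\{1,C_0A_2\}$.

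**(d) ⇒ (a).** Like a linear isoperimetric inequality, (d) forces exponential volume growth. But a quasihyperbolic ball grows only polynomially as long as $\delta$ stays below twice its value at the centre. So $\delta$ must double within a bounded quasihyperbolic distance, and iterating this produces a John curve.

Let $m$ be the least positive integer such that
$$2^m>D(4+8am)^s,\tag{8}$$
and put $L=1+2am$. Then $m\le C(D)\log(2a)$. Call $x\in G$ *central* if $V_x(L)>\mu(G)/2$. There are no central points when $\mu(G)=\infty$.

**Lemma 5.** *If $x$ is not central, there is $x'\in G$ with $k(x,x')<L$ and $\delta(x')\ge2\delta(x)$.*

*Proof.* Condition (d) applies at $x$ for every radius up to $L$. For $0<t\le L-2a$ it gives
$$2aV_x(t)\le\int_t^{t+2a}V_x(\tau)\,d\tau\le aV_x(t+2a).$$
Iterating $m$ times from $t=1$, we obtain
$$V_x(L)\ge2^mV_x(1)\ge2^m\mu\big(B(x,\delta(x)/2)\big).$$

Suppose that $\delta<2\delta(x)$ throughout $U(x,L)$. A curve from $x$ of quasihyperbolic length less than $L$ stays in $U(x,L)$, so its length is less than $2L\delta(x)$. Hence $U(x,L)\subset B(x,2L\delta(x))$, and (1) gives
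$$V_x(L)\le D(4L)^s\mu\big(B(x,\delta(x)/2)\big).$$
The two bounds contradict (8). $\square$

Given $x\in G$, put $y_0=x$. As long as $y_j$ is not central, use Lemma 5 to choose $y_{j+1}$ with $\delta(y_{j+1})\ge2\delta(y_j)$. Also choose a curve $\gamma_j$ from $y_j$ to $y_{j+1}$ of quasihyperbolic length less than $2L$. For every $w$ on $\gamma_j$, (6) gives
$$\sum_{i=0}^j\operatorname{length}(\gamma_i)\le e^{2L}\sum_{i=0}^j\delta(y_i)\le2e^{2L}\delta(y_j)\le2e^{4L}\delta(w).\tag{9}$$
Put $\beta=2e^{4L}$.

If the construction never stops, then $\delta(y_j)\to\infty$, so the concatenation of the $\gamma_j$ has infinite length. By (9) it is a $\beta$-John ray from $x$. This proves (a) when $\mu(G)=\infty$.

If $\mu(G)<\infty$, there are no John rays by (2). So the construction always stops at a central point $y_J$. Fix one central point $x_0$, independently of $x$. The sets $U(y_J,L)$ and $U(x_0,L)$ each have measure greater than $\mu(G)/2$, so they meet. Hence there is a curve $\gamma_J$ from $y_J$ to $x_0$ of quasihyperbolic length less than $2L$. Estimate (9) then holds for $j=J$ as well. The concatenation of $\gamma_0,\dots,\gamma_J$ is a $\beta$-John curve from $x$ to $x_0$. This proves (a) with the stated bound on $\beta$. $\square$

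## 4. From John curves to the inequality

### A Whitney cover

This subsection applies to any $G$. Fix $p$ and $\lambda$, and put $r(x)=\delta(x)/(100\lambda)$. This function is $1/100$-Lipschitz. Choose a maximal disjoint family of balls $B(x_i,r_i/3)$ with $x_i\in G$ and $r_i=r(x_i)$. The family is countable. Put $B_i=B(x_i,r_i)$.

For each $x\in G$, maximality gives $i$ with $d(x,x_i)<(r(x)+r_i)/3$. This implies $d(x,x_i)<r_i$, so the $B_i$ cover $G$. Fix a Borel partition $\{P_i\}$ of $G$ with $\frac13B_i\subset P_i\subset B_i$. On $B_i$ we have $\delta(x_i)/2\le\delta\le2\delta(x_i)$.

If $5B_i$ meets $5B_j$, then $r_j\le2r_i\le4r_j$. So each $5B_i$ meets at most $C(D)$ of the balls $5B_j$. Consequently, the indices can be divided into $C(D)$ classes, within each of which the $5B_i$ are disjoint.

Suppose $K:=K_{p,\lambda,1}(f;G)<\infty$. Write
$$f_i=f_{B_i},\qquad\omega_i=\operatorname{osc}(f,5B_i),\qquad F=\sum_if_i\chi_{P_i}.$$
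Summing over the classes gives
$$\sum_i\mu(B_i)\omega_i^p\le CK^p.\tag{10}$$
If $B_i$ meets $B_j$, then $B_j\subset5B_i\subset13B_j$, and so
$$|f_i-f_j|\le C\omega_i.\tag{11}$$

Let $\Gamma\subset G$ be connected. Any two balls of the cover that meet $\Gamma$ are joined by a finite chain of distinct balls of the cover, all meeting $\Gamma$, in which consecutive balls intersect. Hence
$$|F(y)-F(y')|\le C\sum_{j:\,B_j\cap\Gamma\ne\emptyset}\omega_j\qquad(y,y'\in\Gamma).\tag{12}$$

Finally, suppose $B(y,\rho)\subset2B_i$. Since $X$ is connected and $G\ne X$, there is a point at distance exactly $2r_i$ from $x_i$. It lies outside $B(y,\rho)$, so $\rho<4r_i$ and $\lambda B(y,\rho)\subset G$. Using (4) and the classes again, we obtain
$$\|f-F\|_{p,\infty}^p\le\sum_i\|f-f_i\|_{L^{p,\infty}(B_i)}^p\le C\sum_iK_{p,1,1}(f;2B_i)^p\le CK^p.\tag{13}$$

### The global estimate

**Proposition 6.** *Let $K=K_{p,\lambda,1}(f;G)<\infty$. In each of the following cases there is $c\in\mathbb R$ with $\|f-c\|_{p,\infty}\le C(D,p,\lambda,\beta)K$.*

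- **(i)** *$G$ is a $\beta$-John domain.*
- **(ii)** *$G$ is $\beta$-John at infinity and $f\in L^1(G)$. Here $c=0$.*
- **(iii)** *$G$ is $\beta$-John at infinity and no set splits $G$.*

*Proof.* By (13), it suffices to find $c$ with $\|F-c\|_p\le CK$.

**Step 1: chaining.** This is the standard maximal function argument of Boman and Bojarski [Bo]. Let $\gamma_i$ be a $\beta$-John curve from $x_i$ to $x_0$ in case (i), and a $\beta$-John ray from $x_i$ otherwise. Put
$$h_i=\sum_{j:\,B_j\cap\gamma_i\neq\emptyset}\omega_j.$$
If $\gamma_i(t)\in B_j$, then $t\le2\beta\delta(x_j)$. Hence $d(x_i,x_j)\le3\beta\delta(x_j)$ and $\delta(x_i)\le4\beta\delta(x_j)$. It follows that $B_i\subset\kappa B_j$, where $\kappa=400\beta\lambda$. So the function $h=\sum_j\omega_j\chi_{\kappa B_j}$ is at least $h_i$ on $B_i$.

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator, which is bounded on $L^{p'}(X)$. For $\varphi\ge0$ with $\|\varphi\|_{p'}=1$, doubling, Hölder's inequality and (10) give
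$$\int h\varphi\,d\mu\le\sum_j\omega_j\,\mu(\kappa B_j)\inf_{P_j}\mathcal M\varphi\le C\int\Big(\sum_j\omega_j\chi_{P_j}\Big)\mathcal M\varphi\,d\mu\le CK.$$
Thus $\|h\|_p\le CK$, and
$$\sum_i\mu(B_i)h_i^p\le CK^p.\tag{14}$$
In case (i), (12) gives $|f_i-F(x_0)|\le Ch_i$, so $c=F(x_0)$ works.

**Step 2: limits along rays.** Now let $G$ be John at infinity. Each $B_j$ misses $\gamma_i([T,\infty))$ for large $T$, because $\delta$ is bounded on $B_j$. Also, $h_i<\infty$ by (14). Applying (12) to these tails shows that
$$c_i=\lim_{t\to\infty}F(\gamma_i(t))$$
exists. Applying it to the whole ray gives $|f_i-c_i|\le Ch_i$. Therefore
$$\sum_i\mu(B_i)|f_i-c_i|^p\le CK^p.\tag{15}$$

Define $j(i,t)$ by $\gamma_i(t)\in P_{j(i,t)}$. Since $B(\gamma_i(t),t/\beta)\subset300\lambda B_{j(i,t)}$, (2) yields
$$\mu(P_{j(i,t)})\to\infty\qquad(t\to\infty).\tag{16}$$
If $f\in L^1(G)$, then $f_{j(i,t)}\to0$. Hence every $c_i$ is zero, and (15) proves (ii). For (iii), it remains to prove that all the $c_i$ are equal.

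**Step 3: the $c_i$ take finitely many values.** (A related finiteness phenomenon appears in [SZ].) Fix $o\in X\setminus G$, and let
$$Z_t=\{w\in B(o,2t):\delta(w)\ge t/\beta\}.$$
On $Z_t$ we have $t/\beta\le\delta<2t$. So any $B_j$ meeting $Z_t$ has radius comparable to $t$ and lies in $B(o,3t)$. Hence $Z_t$ meets at most $M$ of the sets $P_j$, where $M$ does not depend on $t$.

Take any $M+1$ indices $i$. For all large $t$, the corresponding points $\gamma_i(t)$ lie in $Z_t$, so two of them lie in the same $P_j$. Some fixed pair does so along a sequence $t\to\infty$, and this pair has the same limit. Thus the $c_i$ take at most $M$ values.

**Step 4: two values would split $G$.** Suppose the $c_i$ are not all equal, and let $\eta>0$ be the least gap between their values. For each value $c$ put $E_c=\bigcup_{i:\,c_i=c}P_i$.

Each $E_c$ has infinite measure. To see this, take $i$ with $c_i=c$ and write $j=j(i,t)$. As $t\to\infty$ we have $f_j\to c$, while $|f_j-c_j|\to0$ by (15) and (16). So $c_j=c$ for large $t$, and (16) gives $\mu(E_c)=\infty$. Since there are at least two values, also $\mu(G\setminus E_c)=\infty$.

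Let $I$ be the set of $i$ such that $B_i$ meets some $B_j$ with $c_j\ne c_i$. For such a pair, (11) gives
$$\eta\le|c_i-f_i|+C\omega_i+|f_j-c_j|.$$
Intersecting balls of the cover have comparable measures, and each meets boundedly many others. So (10) and (15) imply
$$\sum_{i\in I}\mu(B_i)\le C\eta^{-p}K^p<\infty.$$

Let $x\in\operatorname{Col}(E_c)$. The connected set $B(x,\delta(x)/2)$ meets balls $B_j$ and $B_l$ with $c_j\neq c_l$. Following a chain between them, we find that it meets $B_i$ for some $i\in I$. Then $\delta(x)\le4\delta(x_i)$, and so $x\in300\lambda B_i$. By doubling, $\mu(\operatorname{Col}(E_c))<\infty$.

Thus $E_c$ splits $G$, contrary to (iii). All the $c_i$ are therefore equal, and (15) finishes the proof. $\square$

**Lemma 7.** *For every measurable $E\subset G$ and every ball $B\subset G$,*
$$\min\{\mu(B\cap E),\mu(B\setminus E)\}\le C(D)\,\mu(B\cap\operatorname{Col}(E)).$$

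*Proof.* The ball $B=B(z,\rho)$ is a $1$-John domain. Indeed, any curve from $y\in B$ to $z$ of length less than $\rho$ is a $1$-John curve in $B$. Proposition 6(i), applied in $B$ with $p=2$ and $\lambda=5$, gives
$$\tfrac14\min\{\mu(B\cap E),\mu(B\setminus E)\}\le\inf_c\|\chi_E-c\|^2_{L^{2,\infty}(B)}\le CK_{2,5,1}(\chi_E;B)^2.$$

Suppose $5B'\subset B$ and $\operatorname{osc}(\chi_E,B')\ne0$. Then $B'$ meets both $E$ and $G\setminus E$. For each $x\in B'$, the number $\delta(x)$ is at least four times the radius of $B'$, so $B'\subset B(x,\delta(x)/2)$. Hence $B'\subset\operatorname{Col}(E)$. Since $\operatorname{osc}(\chi_E,B')\le1$, we conclude that $K_{2,5,1}(\chi_E;B)^2\le\mu(B\cap\operatorname{Col}(E))$. $\square$

## 5. Proofs of the main results

In this section $K(f)=K_{p,\lambda,N}(f;G)$. Note that $K_{p,\lambda,1}(f;G)\le K(f)$.

We first check that **(W) implies (b)** with $A_1=2A$. Let $g\in\mathcal T$, $v=\mu(\{g>0\})$ and $c\in\mathbb R$. Since $g$ vanishes on a set of measure at least $v$, we have $|c|v^{1/p}\le\|g-c\|_{p,\infty}$. Thus, for $\sigma\le2|c|$,
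$$\sigma\mu(\{g>\sigma\})^{1/p}\le2\|g-c\|_{p,\infty}.$$
For $\sigma>2|c|$ the same bound holds because $\{g>\sigma\}\subset\{|g-c|>\sigma/2\}$. Taking the infimum over $c$ proves the claim.

**Proof of Theorem 2.** Section 3 gives (b) ⇒ (c) ⇒ (d) ⇒ (a). If $G$ is a John domain, Proposition 6(i) gives (W), and hence (b). If $G$ is John at infinity, Proposition 6(ii) gives (b). $\square$

**Proof of Theorem 1.** Sufficiency in (A) and (B) is Proposition 6(i) and (iii).

Conversely, (W) implies (b), and hence (a). A John domain has finite measure, while a set that is John at infinity has infinite measure by (2). This gives the required John condition in both cases, with the stated dependence of the constants.

Suppose that $E$ splits $G$. By Lemma 7, every ball $B\subset G$ satisfies
$$\mu(B)\operatorname{osc}(\chi_E,B)^p\le2\min\{\mu(B\cap E),\mu(B\setminus E)\}\le C\mu(B\cap\operatorname{Col}(E)).$$
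So $K(\chi_E)^p\le CN\mu(\operatorname{Col}(E))<\infty$. But for every $c$ we have $|\chi_E-c|\ge1/2$ on a set of infinite measure. Thus (W) fails. This completes both equivalences.

It remains to prove the last assertion of (A). Let $G$ be connected, of finite measure, and not John. Then (b) fails, so there are $g_m\in\mathcal T$, $m\ge1$, with
$$\|g_m\|_{p,\infty}=m,\qquad K(g_m)\le2^{-m}.$$
Put $f=\sum_mg_m$.

Let $H$ be any finite union of the Whitney balls $B_i$ with $\mu(H)\ge\frac34\mu(G)$. Since $G$ is connected, these balls are joined to each other by finite chains. By (10) and (11), there are constants $b_m$ such that
$$\int_H|g_m-b_m|\,d\mu\le C_HK(g_m),$$
with $C_H$ independent of $m$. Each $g_m$ vanishes on a subset of $H$ of measure at least $\mu(G)/4$. Hence $|b_m|\mu(G)\le4C_H2^{-m}$ and $\int_Hg_m\,d\mu\le5C_H2^{-m}$. It follows that $f\in L^1_{\rm loc}(G)$.

If $\lambda B\subset G$, then $\sum_m\operatorname{osc}(g_m,B)<\infty$. So $\sum_m(g_m-(g_m)_B)$ converges in $L^1(B)$ and almost everywhere. As $f$ is finite almost everywhere, $\sum_m(g_m)_B$ converges too. Thus $f\in L^1(B)$ and $\operatorname{osc}(f,B)\le\sum_m\operatorname{osc}(g_m,B)$. Minkowski's inequality now gives $K(f)\le1$. Finally, $f\ge g_m$ for all $m$, so $f\notin L^{p,\infty}(G)$. $\square$

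**Remark.** In [HMV], the functionals $\mathcal K_f^p$ and $\mathcal K^p_{f,\rm loc}$ use families of closed cubes that cover $G$. Taking the overlap constant $N$ there to be at least $2^n$, both functionals lie between $K_{p,2\lambda,1}^p$ and $K_{p,1,N}^p$. The upper bound is immediate. For the lower bound, complete a finite disjoint family of cubes by sufficiently subdivided Whitney cubes of the complement of their closures in $G$. So Theorem 1 applies to both functionals of [HMV].

**Proof of Corollary 3.** We use the Euclidean metric. On John domains, (P) is known [Hu] (see also [JKK, Theorem 2.1]), and the divergence equation is solvable with the stated bound for all $1<q<\infty$ [ADM].

Assume (P), even just for $u\in C_c^\infty(G)$. Let $g=g_{x,r}$ with $v=V_x(r)\le|G|/2$. By (5) and (6), $g$ is Lipschitz with compact support in $G$, and $\delta|\nabla g|\le\chi_{U(x,r)}$ almost everywhere. By mollification, (P) applies to $g$ and gives $\|g-g_G\|_q\le Cv^{1/q}$.

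Since $g$ vanishes on a set of measure at least $v$, we have $g_Gv^{1/q}\le\|g-g_G\|_q$. Hence $\|g\|_q\le2Cv^{1/q}$, and Hölder's inequality gives $\int_Gg\le2Cv$. By (7) this is condition (d). So $G$ is John, which proves part 1.

For part 2 we follow the duality argument of [JKK]. The Hardy inequality holds on every bounded domain when $q>n$; see [Le] or [JKK, Lemma 4.1]. For $u\in C_c^\infty(G)$ and $f\in L^q(G)$, solve $\operatorname{div}\mathbf v=f-f_G$. Then
$$\Big|\int_G(u-u_G)f\Big|=\Big|\int_G\nabla u\cdot\mathbf v\Big|\le\|\delta\nabla u\|_{q'}\|\mathbf v/\delta\|_q\le C\|\delta\nabla u\|_{q'}\|f\|_q.$$
Thus (P) holds on $C_c^\infty(G)$ with exponent $q'$, and $G$ is John. $\square$

## 6. Two examples

In both examples $n\ge2$.

**Example 8** (after [BK]). Let $\mathbb B$ be the Euclidean unit ball. For $j\ge1$, let $E_j$ be a finite $4^{-j}$-dense subset of the sphere $\{|x|=1-2^{-j}\}$, and put $G=\mathbb B\setminus\bigcup_jE_j$.

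Fix $x_0\in G$ and let $j$ be large. A curve from a point with $|x|>1-2^{-j-1}$ to $x_0$ crosses the $j$th sphere after length at least $2^{-j-1}$, at a point where $\delta\le4^{-j}$. So $G$ is not John, and by Theorem 1, (W) fails for every $p$.

However, isolated points are removable, so $W^{1,q}(G)=W^{1,q}(\mathbb B)$ and $G$ supports all the Sobolev–Poincaré inequalities. Thus the necessary condition in Theorem 1(A) is strictly stronger than that of [HMV, Theorem 5.1].

Points also have zero $q$-capacity for $1<q\le n$. In that range $W_0^{1,q}(G)=W_0^{1,q}(\mathbb B)$, so the divergence equation is solvable on $G$. The range $q>n$ in Corollary 3 is therefore sharp for arbitrary bounded domains.

**Example 9** (a wall with windows). Use the maximum norm. Let $0<\rho_j\le1$, $Q_j=B(10je_1,\rho_j)$, and
$$G=\{x_n\ne0\}\cup\bigcup_{j\ge1}Q_j.$$
Vertical rays show that the domain $G$ is $1$-John at infinity. We claim that
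$$\text{(W) holds on }G\iff\sum_j\rho_j^n=\infty.$$

Let $E=\{x_n>0\}$. If $x\in\operatorname{Col}(E)$, then $B(x,\delta(x)/2)$ contains a point $y$ with $y_n=0$, and $y$ lies in some $Q_j$. Since $\delta(x)/2<\delta(y)\le\rho_j$, we have $x\in2Q_j$. So $E$ splits $G$ if $\sum_j\rho_j^n<\infty$.

Conversely, suppose that some set $E$ splits $G$. Apply Lemma 7 to increasing cubes exhausting each open half-space. In each half-space, either $E$ or its complement has finite measure. Hence $E$ differs from one of the two half-spaces by a set $Z$ of finite measure. Lemma 7 on $Q_j$ gives
$$\tfrac12|Q_j|\le|Z\cap Q_j|+C|Q_j\cap\operatorname{Col}(E)|.$$
Summing over $j$ yields $\sum_j\rho_j^n<\infty$. The claim now follows from Theorem 1(B).

So the splitting condition cannot be omitted. Nor can the conditions in (B) be replaced by the usual two-sided definition of an unbounded John domain, which asks that any two points be joined by a curve with $\delta(\gamma(t))\ge\min\{t,\ell-t\}/\beta$. None of these domains satisfies that definition, since every curve from $Te_n$ to $-Te_n$ passes through a window, where $\delta\le1$.
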